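\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand\Ent{\operatorname{Ent}}
\newcommand\artanh{\operatorname{artanh}}
\newcommand\gt{\mathbin{\widehat\otimes}}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cZ{\mathcal Z}
\newcommand\cI{\mathcal I}
\newcommand\cJ{\mathcal J}
\newcommand\EE{\mathbb E}
\newcommand\dd{\,\mathrm d}

\title{Quantum information combining:\\ the sharp Mrs.\ Gerber bound when one source is nearly polarised}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mrs.\ Gerber's Lemma gives the least conditional entropy of the sum of two independent bits, each with its own classical side information. Hirche and Reeb conjectured the corresponding minimum for quantum side information, where one cannot average over posterior distributions.

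We prove their bound, with no error term and for arbitrary states in every finite dimension, whenever one of the two conditional entropies is polynomially closer to $0$ or $\ln2$ than the other is. That covers a neighbourhood of each of the four open edges of the square of possible entropies. We do not settle the rest of the square.

The main step holds at all entropies. It replaces any pair of sources by a random pair of fermionic Gaussian sources, for which everything can be computed by one-dimensional integrals.
\end{abstract}

\section{Introduction}

\subsection{Setting and overview}

Let $X_1,X_2$ be bits with finite-dimensional quantum side information $B_1,B_2$, the pairs $X_1B_1$ and $X_2B_2$ being independent. Put $H_i=H(X_i|B_i)$. How small can the conditional entropy of the modulo-two sum $X_1+X_2$ be?

Write $h$ for binary entropy, $h^{-1}$ for its inverse with values in $[0,\frac12]$, and $p*q=p(1-q)+q(1-p)$. Put
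\[
M(H_1,H_2)=h\bigl(h^{-1}(H_1)*h^{-1}(H_2)\bigr).
\]
For classical side information the minimum is $M(H_1,H_2)$: this is Mrs.\ Gerber's Lemma, due to Wyner and Ziv \cite{WZ}. Quantum side information can do better, and Hirche and Reeb \cite[Conj.~VII.1]{HR} conjectured that
\begin{equation}\label{conj}
H(X_1{+}X_2|B_1B_2)\ \ge\
\begin{cases}
M(H_1,H_2)&\text{if }H_1{+}H_2\le\ln2,\\
H_1+H_2-\ln2+M(\ln2{-}H_1,\ln2{-}H_2)&\text{if }H_1{+}H_2\ge\ln2.
\end{cases}
\end{equation}
Binary symmetric channels attain the first bound, and channels with pure output states attain the second. Inequalities of this kind control check nodes in belief propagation, and the polarisation of channels.

The classical proof replaces each source by the distribution of its posteriors, and then uses convexity. A quantum source has no such distribution. We construct a substitute by treating the bit as a Majorana operator, and repeatedly splitting two copies of a source into a worse and a better one. A random sequence of splittings preserves information on average, and its results become Gaussian as far as the entropies are concerned.

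Splitting is useful only if it can be done to \emph{both} sources at once. We show that it can, because exchanging two identical copies is a symmetry. The price is that the two random outcomes are correlated. When one source is nearly polarised, we can absorb that correlation without any loss.

\subsection{Principal contributions and their limits: summary}

Let $d(H)=\min(H,\ln2-H)$ be the distance of an entropy from its two extreme values.

\begin{theorem}[Sharp bound near polarisation]\label{main}
For every $\kappa>\ln4=1.386\ldots$ there is $c>0$, depending only on $\kappa$, such that \eqref{conj} holds whenever
\[
d(H_2)\le c\,d(H_1)^{\kappa}.
\]
\end{theorem}

The bits need not be uniform, and nothing is assumed about the states or their dimensions. Since \eqref{conj} is attained, the theorem determines the exact minimum throughout that region, and by symmetry throughout its mirror image. The ingredients are these:
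\begin{itemize}
\item We prove a \emph{two-sided splitting inequality} for arbitrary pairs of sources (Lem.~\ref{split}).
\item We prove a central limit theorem for the relevant entropies that is \emph{uniform in the dimension} (Prop.~\ref{clt}).
\item We reduce the combining problem, at all entropies, to one about \emph{random pairs of scalar functions} (Thm.~\ref{reduce}).
\item We solve that scalar problem in the region above (Prop.~\ref{scalar}).
\end{itemize}
This falls short of the whole conjecture, and \S\ref{concl} shows what stands in the way. We have not tried to make $c$ explicit. Earlier work is discussed in \S\ref{related}.

\subsection{General notations and standard facts}\label{facts}

Logarithms are natural, and $t_\pm=\max(\pm t,0)$ for real $t$. Throughout, $y$ ranges over $[0,1)$ and $x$ abbreviates $1-y^2$. We use the two functions
\begin{align}
\varphi(\theta)&=\ln2-h\Bigl(\frac{1-\theta}2\Bigr)=\sum_{k\ge1}\frac{\theta^{2k}}{2k(2k-1)}=-\int_0^1\frac{\ln(1-\theta^2y^2)}{2y^2}\dd y,\label{phi}\\
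g(s)&=\ln2-\varphi(\sqrt{1-s})=\int_0^1\frac{1}{2y^2}\ln\frac{x+y^2s}{x}\dd y.\label{g}
\end{align}
Thus $g$ is an increasing concave bijection $[0,1]\to[0,\ln2]$, with $g(4p(1-p))=h(p)$, and
\begin{equation}\label{Mg}
M\bigl(g(s),g(s')\bigr)=g\bigl(1-(1-s)(1-s')\bigr).
\end{equation}

An \emph{algebra} is a finite-dimensional $C^*$-algebra with a faithful tracial state $\tau$. A \emph{density} is a positive $\rho$ with $\tau(\rho)=1$. We write $\Ent\rho=\tau(\rho\ln\rho)$ and $D(\rho\|\sigma)=\tau(\rho(\ln\rho-\ln\sigma))$, and $\|u\|_2^2=\tau(u^*u)$. Besides H\"older's inequality and martingale convergence, we use four published facts.
\begin{itemize}
\item \emph{Data processing} \cite{Lindblad}: $D$ does not increase under completely positive trace-preserving maps, in particular under trace-preserving conditional expectations.
\item \emph{Golden--Thompson} \cite{Golden,Thompson}: $\tau(e^{A+B})\le\tau(e^Ae^B)$ for self-adjoint $A,B$.
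\item \emph{Lieb--Thirring} \cite{LT}: $\tau((AB)^k)\le\tau(A^kB^k)$ for positive $A,B$ and integers $k\ge1$.
\item \emph{Duality} \cite{Renes,HR}: any two uniform bits with quantum side information have finite-dimensional duals $X_i^\perp B_i^\perp$, with uniform $X_i^\perp$, such that $H(X_i^\perp|B_i^\perp)=\ln2-H_i$ and
\begin{equation}\label{dual}
H(X_1{+}X_2|B_1B_2)=H_1+H_2-\ln2+H(X_1^\perp{+}X_2^\perp|B_1^\perp B_2^\perp).
\end{equation}
\end{itemize}

\section{Sources as fermionic states}

\subsection{Graded algebras}

A \emph{grading} of an algebra is a trace-preserving $*$-automorphism whose square is the identity. Elements that it fixes are \emph{even}, and those that it negates are \emph{odd}. In the graded tensor product $\cA\gt\cB$, odd elements of different factors anticommute, even elements of one factor commute with the other factor, and $\tau(uv)=\tau(u)\tau(v)$ for $u\in\cA$, $v\in\cB$.

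A \emph{Majorana} is an odd self-adjoint unitary. We write $\cA[\gamma]$ for the graded tensor product of $\cA$ with the two-dimensional algebra generated by a Majorana $\gamma$.

Let subscripts $0,1$ indicate even and odd elements. Direct multiplication shows that
\begin{equation}\label{iso}
u_0+u_1\mapsto u_0+iu_1\gamma
\qquad\text{and}\qquad
u_0\otimes v_0+u_1\otimes v_1\mapsto u_0v_0+iu_1v_1
\end{equation}
define trace-preserving $*$-isomorphisms. The first takes $\cA$ onto the even part of $\cA[\gamma]$. The second takes the even part of the ordinary product $\cA\otimes\cB$ onto the even part of $\cA\gt\cB$.

\subsection{Sources, and the information in a sum}\label{sources}

\begin{definition}[Source]
A \emph{source} $W=(\sigma,\delta)$ on a graded algebra $\cA$ is an even $\sigma$ and an odd $\delta$ such that $\sigma+\delta$ is an invertible density. Its \emph{information} and its \emph{joint state} are
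\[
I(W)=\Ent(\sigma+\delta)-\Ent\sigma,\qquad R_W=\sigma+i\delta\gamma\in\cA[\gamma].
\]
We put $K=\sigma^{-1/2}\delta\sigma^{-1/2}$, an odd self-adjoint element of norm less than $1$.
\end{definition}

A source describes a uniform bit with conditional states $\sigma\pm\delta$, and $I(W)=\ln2-H(X|B)$. By \eqref{iso}, the joint state is an invertible density and $I(W)=\Ent R_W-\Ent\sigma$.

Given a second source $V=(\omega,\zeta)$ on $\cB$, the sum of the two bits is described by
\[
W\boxtimes V=(\sigma\otimes\omega,\ \delta\otimes\zeta),
\]
a source on $\cA\otimes\cB$ when that is graded by its first factor. Put $J(W,V)=I(W\boxtimes V)$. A lower bound on the entropy of the sum is an upper bound on $J$. By \eqref{iso} we can also compute in $\cA\gt\cB$, where
\begin{equation}\label{J}
J(W,V)=\Ent(\sigma\omega+i\delta\zeta)-\Ent(\sigma\omega)=D(\sigma\omega+i\delta\zeta\,\|\,\sigma\omega).
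\end{equation}

\subsection{Profiles}

\begin{definition}[Profile]
The \emph{profile} of a finitely supported probability measure $\nu$ on $[0,1]$ is
\[
a(y)=\int\frac{s}{x+y^2s}\,\nu(\mathrm ds).
\]
For profiles $a,b$ define
\[
\cI(a)=-\int_0^1\frac{\ln(1-y^2a)}{2y^2}\dd y,\qquad
\cJ(a,b)=-\int_0^1\frac{\ln(1-y^2ab)}{2y^2}\dd y.
\]
\end{definition}

Profiles are nondecreasing, with values in $[0,1]$. A constant profile $\theta^2$ has $\cI=\varphi(\theta)$, the information of a binary symmetric channel. The profile of the point mass at $s$ has $\cI=g(s)$, the information of a pure-state channel.

\begin{definition}[Measure and profile of a source]
Let $\sigma=\sum_j\sigma_jP_j$ be the spectral decomposition. For each ordered pair $(j,k)$, the measure $\nu_W$ puts mass
\[
\frac{\sigma_j+\sigma_k}2\,\|P_jKP_k\|_2^2\qquad\text{at}\qquad s_{jk}=\frac{4\sigma_j\sigma_k}{(\sigma_j+\sigma_k)^2}.
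\]
These masses sum to $\tau(\sigma K^2)<1$, and the remainder is put at $0$. The profile of $\nu_W$ is written $a_W$.
\end{definition}

Maximising over each block $P_juP_k$ separately, and then symmetrising in $j,k$, gives
\begin{equation}\label{var}
a_W(y)=\max_{u\in\cA}\Bigl\{2\operatorname{Re}\tau(\delta u)-\tfrac{1+y}2\,\tau(\sigma uu^*)-\tfrac{1-y}2\,\tau(\sigma u^*u)\Bigr\}.
\end{equation}
At $y=0$ the maximiser solves $\sigma u+u\sigma=2\delta$, so it is odd and self-adjoint.

\section{Splitting two copies of a source}

\subsection{The two children}

Take two copies of $R=R_W$ in a graded tensor product, marking the second with primes. Put
\[
\gamma_\pm=\frac{\gamma\pm\gamma'}{\sqrt2},\qquad \delta_\pm=\frac{\delta\sigma'\pm\sigma\delta'}{\sqrt2}.
\]
Then $\gamma_+,\gamma_-$ are anticommuting Majoranas with $\gamma\gamma'=-\gamma_+\gamma_-$, and expanding gives
\begin{equation}\label{RR}
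RR'=\sigma\sigma'+i\delta_+\gamma_++i\delta_-\gamma_--\delta\delta'\gamma_+\gamma_-.
\end{equation}

\begin{definition}[Children]
The \emph{children} of $W$ are
\begin{align*}
W_+&=(\sigma\sigma',\ \delta_+)&&\text{on }\cA\gt\cA',\\
W_-&=(\sigma\sigma'+i\delta_+\gamma_+,\ \ \delta_-+i\delta\delta'\gamma_+)&&\text{on }(\cA\gt\cA')[\gamma_+].
\end{align*}
We write $W^{(k)}$ for the result of taking the $+$ child $k$ times.
\end{definition}

By \eqref{RR}, the joint state of $W_-$, formed with $\gamma_-$, is $RR'$. The joint state of $W_+$, formed with $\gamma_+$, is the conditional expectation of $RR'$ that discards $\gamma_-$. So both children are sources, and their informations telescope:
\begin{equation}\label{chain}
I(W_+)+I(W_-)=\Ent(RR')-\Ent(\sigma\sigma')=2I(W).
\end{equation}
Discarding $\gamma_+$ from $W_-$ leaves $(\sigma\sigma',\delta_-)$, which the grading of $\cA'$ carries to $W_+$. In that sense $W_+$ is a \emph{degradation} of $W_-$.

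\subsection{Splitting both sides at once}

\begin{lemma}[Two-sided splitting]\label{split}
For all sources $W,V$ we have
\[
2J(W,V)\le J(W_+,V_+)+J(W_-,V_-).
\]
\end{lemma}
\begin{proof}
Define $\zeta_\pm$ and the Majorana $\eta_+$ for $V$ as we defined $\delta_\pm$ and $\gamma_+$ for $W$. In $\cZ=\cA\gt\cA'\gt\cB\gt\cB'$ put
\[
\pi=\sigma\sigma'\omega\omega',\qquad \Sigma=\pi+i\delta_+\zeta_+,\qquad \Gamma=i\delta_-\zeta_-+\delta\delta'\zeta\zeta'.
\]
Expanding shows that $(\sigma\omega+i\delta\zeta)(\sigma'\omega'+i\delta'\zeta')=\Sigma+\Gamma$.

The automorphism exchanging $\cA$ and $\cA'$ fixes $\delta_+$ and negates $\delta_-$. It also negates $\delta\delta'$, because $\delta$ and $\delta'$ anticommute. So it fixes $\Sigma$ and negates $\Gamma$, whence $\tau(\Gamma\ln\Sigma)=0$. Therefore
\begin{align*}
2J(W,V)&=\Ent(\Sigma+\Gamma)-\Ent\pi&&\text{``\eqref{J}, additivity''}\\
&=D(\Sigma+\Gamma\,\|\,\Sigma)+\Ent\Sigma-\Ent\pi&&\text{``$\tau(\Gamma\ln\Sigma)=0$''}\\
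&=D(\Sigma+\Gamma\,\|\,\Sigma)+J(W_+,V_+).&&\text{``\eqref{J}''}
\end{align*}

By \eqref{J} again, $J(W_-,V_-)=D(\widehat\Sigma+\widehat\Gamma\,\|\,\widehat\Sigma)$ in $\cZ[\gamma_+][\eta_+]$, where
\[
\widehat\Sigma=(\sigma\sigma'+i\delta_+\gamma_+)(\omega\omega'+i\zeta_+\eta_+),\qquad
\widehat\Gamma=i(\delta_-+i\delta\delta'\gamma_+)(\zeta_-+i\zeta\zeta'\eta_+).
\]
The traceless self-adjoint unitary $N=i\gamma_+\eta_+$ commutes with $\cZ$. Together they generate two equally weighted copies of $\cZ$, on which $N=\pm1$. The conditional expectation onto that subalgebra deletes the terms containing exactly one of $\gamma_+,\eta_+$, so it sends
\[
\widehat\Sigma\mapsto\pi-i\delta_+\zeta_+N,\qquad \widehat\Gamma\mapsto i\delta_-\zeta_--\delta\delta'\zeta\zeta'N.
\]
At $N=-1$ this pair is $(\Sigma,\Gamma)$. At $N=1$ it is the image of $(\Sigma,\Gamma)$ under the exchange followed by the grading of $\cA\gt\cA'$, since that automorphism negates $\delta_+$ and $\delta\delta'$ and fixes $\delta_-$. Data processing now gives $J(W_-,V_-)\ge D(\Sigma+\Gamma\,\|\,\Sigma)$, as required.
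\end{proof}

\begin{lemma}[Passing to the worse children]\label{worse}
For all $k$ we have
\[
J(W,V)-J(W^{(k)},V^{(k)})\le\bigl(I(W)-I(W^{(k)})\bigr)+\bigl(I(V)-I(V^{(k)})\bigr).
\]
\end{lemma}
\begin{proof}
The quantity $C(W,V)=I(W)+I(V)-J(W,V)$ is the Holevo information of the two states $(\sigma\pm\delta)\otimes(\omega\pm\zeta)$, so degradation does not increase it. With \eqref{chain} and Lem.~\ref{split} that gives
\[
2C(W,V)\ge C(W_+,V_+)+C(W_-,V_-)\ge2C(W_+,V_+).
\]
Now iterate.
\end{proof}

\section{A central limit theorem, uniform in the dimension}

We show here that $I(W^{(k)})$ and $J(W^{(k)},V^{(k)})$ eventually depend only on the measures $\nu_W,\nu_V$. We can then find their limits by computing with one convenient source for each measure.

\subsection{Correlation functions determine information}

\begin{definition}[Correlation functions]
For complex $z_1,\dots,z_m$ with nonnegative real parts and sum $1$, put
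\[
G_m^W(z)=\tau(\sigma^{z_1}K\sigma^{z_2}K\cdots\sigma^{z_m}K).
\]
\end{definition}

H\"older's inequality gives $|G_m^W|\le1$. These functions vanish for odd $m$, and $G_m^{W\boxtimes V}=G_m^WG_m^V$. Writing $p,q=(1\pm\sqrt{1-s})/2$, we have
\begin{equation}\label{two}
G_2^W(z,1-z)=\int_{s>0}(p^zq^{1-z}+q^zp^{1-z})\,\nu_W(\mathrm ds).
\end{equation}
Since distinct exponentials are linearly independent, $G_2^W$ and $\nu_W$ determine each other.

\begin{lemma}[Moment expansion]\label{moments}
We have $I(W)=\sum_{m=2,4,\ldots}M_m(W)/m$, where $0\le M_m(W)\le1/(m-1)$ and, with constants $C_m$ depending only on $m$,
\[
|M_m(W)-M_m(\widetilde W)|\le C_m\sup|G_m^W-G_m^{\widetilde W}|.
\]
\end{lemma}
\begin{proof}
For $v>0$ put $Q_v=\sigma(\sigma+v)^{-1}$. Since $\sigma$ and $\sigma+\delta$ have the same trace, integration of the logarithm and multiplicativity of determinants give
\[
I(W)=-\int_0^\infty\tau\bigl(\ln(\sigma+\delta+v)-\ln(\sigma+v)\bigr)\dd v
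=-\int_0^\infty\tau\ln\bigl(1+Q_v^{1/2}KQ_v^{1/2}\bigr)\dd v.
\]
Expand the logarithm. The odd terms vanish, and we obtain the stated series with
\begin{equation}\label{Mm}
M_m(W)=\int_0^\infty\tau\bigl((Q_vK)^m\bigr)\dd v.
\end{equation}
For even $m$ the integrand lies between $0$ and $\tau(Q_v^m)$, whose integral is $1/(m-1)$.

Next, $Q_v=(\sigma/v)^{1/m}F(\ln\sigma-\ln v)$, where $F(r)=e^{(1-1/m)r}/(1+e^r)$ is a Schwartz function. Substitute $F(r)=\int\widehat F(t)e^{itr}\dd t$ in \eqref{Mm}. Fourier inversion in $\ln v$ gives
\[
M_m(W)=2\pi\int_{t_1+\dots+t_m=0}G_m^W\bigl(\tfrac1m+it_1,\dots,\tfrac1m+it_m\bigr)\prod_j\widehat F(t_j)\dd t_1\cdots\mathrm dt_{m-1}.
\]
The kernel is integrable and does not depend on $W$.
\end{proof}

\begin{lemma}[Only the measure survives]\label{survive}
We have $\nu_{W_+}=\nu_W$. For each $m$, the supremum $\Delta_m(k)$ of $|G_m^{W^{(k)}}-G_m^{\widetilde W^{(k)}}|$, over all arguments and all pairs of sources with $\nu_W=\nu_{\widetilde W}$, tends to $0$ as $k\to\infty$.
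\end{lemma}
\begin{proof}
The operator $K$ of $W_+$ is $(K+K')/\sqrt2$. Expand $G_m^{W_+}$ according to the set $U$ of positions at which $K$ is chosen, and move all primed factors to the right. That gives
\[
G_m^{W_+}(z)=2^{1-m/2}G_m^W(z)+2^{-m/2}\sum_{0<|U|<m}\pm\,G^W_{|U|}(z^U)\,G^W_{m-|U|}(z^{U^c}).
\]
Here the signs depend only on $U$, and $z^U$ is obtained by cyclically adding the exponents between successive positions of $U$. For $m=2$ the sum vanishes, so $\nu_{W_+}=\nu_W$ and $\Delta_2(k)=0$. For even $m\ge4$ we get
\[
\Delta_m(k+1)\le\tfrac12\Delta_m(k)+2^{m+1}\max_{m'<m}\Delta_{m'}(k),
\]
and induction on $m$ finishes the proof.
\end{proof}

\subsection{Gaussian sources}

Suppose that $\nu_W$ has masses $v_j^2$ at its nonzero atoms $s_j$, and put $c_j=\sqrt{1-s_j}$. In the Clifford algebra on Majoranas $\chi_j,\psi_j$, define the \emph{Gaussian source} $W^\circ$ by
\[
\sigma=\prod_j(1+ic_j\chi_j\psi_j),\qquad K=\sum_jv_j\chi_j.
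\]
It is a source because $c_j<1$ and $K^2=\sum v_j^2<1$. From \eqref{two} its measure is $\nu_W$.

\begin{lemma}[Gaussian values]\label{gauss}
For every $k$ we have
\[
I\bigl((W^\circ)^{(k)}\bigr)=\cI(a_W),\qquad J\bigl((W^\circ)^{(k)},(V^\circ)^{(k)}\bigr)=\cJ(a_W,a_V).
\]
\end{lemma}
\begin{proof}
The density $\sigma\sigma'$ is proportional to $\exp\bigl(i\sum_j\artanh(c_j)(\chi_j\psi_j+\chi'_j\psi'_j)\bigr)$. It has the same form in the Majoranas $(\chi_j\pm\chi_j')/\sqrt2$ and $(\psi_j\pm\psi_j')/\sqrt2$, and $K+K'$ involves only those with a plus sign. So taking the $+$ child leaves the correlation functions of $W^\circ$ unchanged. By the recursion in Lem.~\ref{survive} they remain unchanged for every $k$, and by Lem.~\ref{moments} we need only treat $k=0$.

Identify a Clifford algebra on Majoranas $\xi_j$ linearly with the exterior algebra. For a real antisymmetric matrix $\Omega$, let $\rho_\Omega$ be the exterior exponential of $i\sum_{j<l}\Omega_{jl}\,\xi_j\wedge\xi_l$. The identification respects orthogonal changes of basis, and in normal form $\rho_\Omega=\prod_l(1+i\theta_l\xi_{2l-1}\xi_{2l})$. Thus whenever $\rho_\Omega$ is a density we have, by \eqref{phi},
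\begin{equation}\label{det}
\Ent\rho_\Omega=\sum_l\varphi(\theta_l)=-\int_0^1\frac{\ln\det(1+iy\Omega)}{2y^2}\dd y.
\end{equation}

Write $\sigma=\rho_{\Omega_1}$, and let $u$ be the vector $\sum_jv_j\sqrt{s_j}\,\chi_j$. Then
\[
\delta=\sum_jv_j\sqrt{s_j}\,\chi_j\prod_{l\ne j}(1+ic_l\chi_l\psi_l)=\sigma\wedge u,\qquad
u^{\mathsf T}(1+iy\Omega_1)^{-1}u=\sum_j\frac{v_j^2s_j}{1-y^2c_j^2}=a_W(y).
\]
Define $\Omega_2,\tilde u$ similarly for $V^\circ$. It follows that $\sigma+i\delta\gamma$ and $\sigma\omega+i\delta\zeta$ are $\rho_\Omega$ for, respectively,
\[
\Omega=\begin{pmatrix}\Omega_1&u\\-u^{\mathsf T}&0\end{pmatrix}
\qquad\text{and}\qquad
\Omega=\begin{pmatrix}\Omega_1&u\tilde u^{\mathsf T}\\-\tilde uu^{\mathsf T}&\Omega_2\end{pmatrix}.
\]
By Schur complements, the off-diagonal blocks multiply $\det(1+iy\Omega)$ by $1-y^2a_W$ in the first case and by $1-y^2a_Wa_V$ in the second. Now use \eqref{det}.
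\end{proof}

\begin{proposition}[Uniform central limit]\label{clt}
There are numbers $e_k\to0$ such that, for all sources $W,V$,
\[
|I(W^{(k)})-\cI(a_W)|\le e_k,\qquad |J(W^{(k)},V^{(k)})-\cJ(a_W,a_V)|\le e_k.
\]
\end{proposition}
\begin{proof}
Compare $W,V$ with $W^\circ,V^\circ$. By Lem.~\ref{survive} the differences between their correlation functions of each order tend uniformly to $0$, and so do the differences between their products. The series in Lem.~\ref{moments} has uniformly small tails, and Lem.~\ref{gauss} identifies the limits.
\end{proof}

\section{Two bounds that all descendants inherit}

Equation \eqref{chain} controls the descendants of a source on average. We need also a floor and a ceiling that hold for each one of them.

\subsection{A floor}

\begin{lemma}[Floor]\label{floor}
We have $a_{W_\pm}\ge a_W$ pointwise, and $\int g\dd\nu_W\ge I(W)$.
\end{lemma}
\begin{proof}
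Lem.~\ref{survive} gives $a_{W_+}=a_W$. Restricting the maximum \eqref{var} for $W_-$ to $u\in\cA\gt\cA'$ gives the profile of $(\sigma\sigma',\delta_-)$, which is $a_{W_+}$. That proves the first claim.

For the second, dilate $K$ to the self-adjoint unitary $U=\left(\begin{smallmatrix}K&\sqrt{1-K^2}\\\sqrt{1-K^2}&-K\end{smallmatrix}\right)$. Lieb--Thirring, applied to $Q_v\oplus0$ and $U(Q_v\oplus0)U$, gives $\tau((Q_vK)^{2k})\le\tau(Q_v^kKQ_v^kK)$. Hence from \eqref{Mm} we have
\begin{align*}
I(W)&\le-\frac12\sum_{j,l}\|P_jKP_l\|_2^2\int_0^\infty\ln\Bigl(1-\frac{\sigma_j\sigma_l}{(\sigma_j+v)(\sigma_l+v)}\Bigr)\dd v\\
&=\sum_{j,l}\|P_jKP_l\|_2^2\ \frac{\sigma_j+\sigma_l}2\ h\Bigl(\frac{\sigma_j}{\sigma_j+\sigma_l}\Bigr)\ =\ \int g\dd\nu_W.\qedhere
\end{align*}
\end{proof}

\subsection{A ceiling}

For $R=R_W$ we have $i[\gamma,R]=2\delta$. Enlarging the range of $u$ in \eqref{var}, at $y=0$, we define
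\begin{equation}\label{Phi}
\Phi(W)=\max\bigl\{\tau(u\,i[\gamma,R])-\tau(Ru^2)\ :\ u\in\cA[\gamma]\text{ odd and self-adjoint}\bigr\}.
\end{equation}
The maximiser solves $Ru+uR=i[\gamma,R]$, and the maximum is $\tau(Ru^2)$.

\begin{lemma}[Ceiling]\label{ceiling}
We have $a_W(0)\le\Phi(W)$ and $\Phi(W_\pm)\le\Phi(W)$ and $\varphi\bigl(\sqrt{\Phi(W)}\bigr)\le I(W)$.
\end{lemma}
\begin{proof}
The first claim follows by restricting \eqref{Phi} to $u\in\cA$.

For the second, let $u,u'$ be the maximisers for two copies, and put $u_\pm=(u\pm u')/\sqrt2$. Then $RR'u_\pm+u_\pm RR'=i[\gamma_\pm,RR']$. Also $\tau(RR'u_\pm^2)=\Phi(W)$, since $u,u'$ anticommute. So the maximum \eqref{Phi}, formed with $RR'$ and $\gamma_\pm$ over the whole two-copy algebra, equals $\Phi(W)$. For $\gamma_-$ that maximum is $\Phi(W_-)$. For $\gamma_+$, restricting it to $(\cA\gt\cA')[\gamma_+]$ gives $\Phi(W_+)$.

For the third, let $R=\sum_jR_jE_j$ be the spectral decomposition, and put
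\[
w_{jl}=\frac{R_j+R_l}2\,\|E_j\gamma E_l\|_2^2,\qquad \theta_{jl}=\frac{R_j-R_l}{R_j+R_l}.
\]
Then $\sum w_{jl}=1$, and solving for $u$ blockwise gives $\Phi(W)=\sum w_{jl}\theta_{jl}^2$. Since $\sigma=(R+\gamma R\gamma)/2$, Golden--Thompson gives
\[
\tau(e^{-t\sigma})\le\sum_{j,l}\|E_j\gamma E_l\|_2^2\ e^{-t(R_j+R_l)/2}.
\]
With a constant or linear function in place of the exponential there is equality. Because
\[
r\ln r=\int_0^\infty\bigl(e^{-tr}-1-r(e^{-t}-1)\bigr)\frac{\mathrm dt}{t^2},
\]
the inequality therefore holds with $r\ln r$ in place of $e^{-tr}$. Subtracting it from $\Ent R$ yields $I(W)\ge\sum w_{jl}\varphi(\theta_{jl})$. Finally, $t\mapsto\varphi(\sqrt t)$ is convex by \eqref{phi}.
\end{proof}

\section{From a pair of sources to a random pair of profiles}

\begin{theorem}[Gaussian reduction]\label{reduce}
For any sources $W,V$ there are random pairs of profiles $(a_n,b_n)$, each taking finitely many values, such that
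\begin{enumerate}
\item $\EE\,\cI(a_n)\to I(W)$ and $\EE\,\cI(b_n)\to I(V)$;
\item $J(W,V)\le\liminf_n\EE\,\cJ(a_n,b_n)$;
\item for every outcome, $b_n\ge a_V$ and $g(1-a_n(0))\ge\ln2-I(W)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Start from $(W_0,V_0)=(W,V)$. At each step toss one fair coin, and pass to the two $+$ children or the two $-$ children accordingly. Let $a_n,b_n$ be the profiles of $W_n,V_n$. Item 3 follows from Lems.~\ref{floor} and \ref{ceiling}, with \eqref{g}.

By \eqref{chain} the sequence $I(W_n)$ is a bounded martingale, so it converges in $L^1$. The next $k$ tosses are all $+$ with probability $2^{-k}$, so for fixed $k$ we have
\begin{equation}\label{settle}
\EE\,|I(W_n)-I(W_n^{(k)})|\le2^k\,\EE\,|I(W_n)-I(W_{n+k})|\longrightarrow0.
\end{equation}
The same holds for $V$. Letting first $n$ and then $k$ tend to infinity, Prop.~\ref{clt} gives item~1. For item~2 we reason
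\begin{align*}
J(W,V)&\le\EE\,J(W_n,V_n)&&\text{``Lem.~\ref{split}''}\\
&\le\EE\,J(W_n^{(k)},V_n^{(k)})+o(1)&&\text{``Lem.~\ref{worse} and \eqref{settle}, as $n\to\infty$''}\\
&\le\EE\,\cJ(a_n,b_n)+e_k+o(1),&&\text{``Prop.~\ref{clt}''}
\end{align*}
and $k$ is arbitrary.
\end{proof}

\section{The scalar inequality}\label{scalarsec}

We do not control the correlation between $a_n$ and $b_n$. We therefore look for a bound on $\cJ$ that is affine in $\cI(a)$ and $\cI(b)$, whose expectation is unaffected by correlation. In the application, $g(\alpha_1)$ and $g(\alpha)$ will be the informations of the two sources.

\begin{proposition}[Supporting plane]\label{scalar}
Fix $0<r<1/\ln4$. There is $c_r>0$ with the following property. Let $\alpha,\alpha_1,\vartheta\in(0,1)$ satisfy
\begin{equation}\label{small}
\alpha\le c_r,\qquad \alpha^r\ln^2(1/\alpha)\le c_r\,\alpha_1\vartheta,
\end{equation}
and let $b_0$ be the profile of a measure $\nu_0$ with $\int g\dd\nu_0\ge g(\alpha)$. Then there are real numbers $\lambda,\mu$ such that, for all profiles $a,b$ with $a(0)\le1-\vartheta$ and $b\ge b_0$,
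\[
\cI(b)-\cJ(a,b)\ \ge\ \Lambda+\lambda\bigl(g(\alpha_1)-\cI(a)\bigr)+\mu\bigl(\cI(b)-g(\alpha)\bigr),
\]
where $\Lambda=g\bigl(1-(1-\alpha_1)(1-\alpha)\bigr)-g(\alpha_1)$.
\end{proposition}

The proof occupies this section. We put $L=\ln(1/\alpha)$. Every $o(1)$ refers to $\alpha\to0$, at a rate depending only on $r$. Integrals with no limits shown are over $y\in(0,1)$.

\subsection{Changing variables}

Let $\nu,\tilde\nu$ be measures with profiles $a,b$. Define
\[
S=\frac{1-a}x=\int_{[0,1]}\frac{1-s}{x+y^2s}\,\nu(\mathrm ds),\qquad
\beta=\frac{xb}{1-y^2b}=\frac{\int_{[0,1]} s\,(x+y^2s)^{-1}\,\tilde\nu(\mathrm ds)}{\int_{[0,1]}(x+y^2s)^{-1}\,\tilde\nu(\mathrm ds)}.
\]
These continuous functions of $y$ have the following properties.
\begin{itemize}
\item $S\ge S(0)\ge\vartheta$, while $xS=1-a$ is nonincreasing and at most $1$.
\item $\beta/x$ is nondecreasing, because $b$ is.
\item $\beta$ is nonincreasing, with values in $[0,1]$. Indeed it is a weighted mean of $s$, and for $s<s'$ the ratio of weights $(x+y^2s')/(x+y^2s)$ increases with $y$.
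\end{itemize}
Put
\[
f(S,\beta)=\frac{\ln(1+y^2S\beta)}{2y^2},\qquad z(y)=\frac12\int_\alpha^{\beta}\frac{\mathrm dt}{x+y^2t},\qquad Z_\pm=\int z_\pm.
\]
Since $1+y^2S\beta=(1-y^2ab)/(1-y^2b)$ and $x+y^2\beta=x/(1-y^2b)$, we have
\begin{equation}\label{vars}
\cI(b)-\cJ(a,b)=\int f(S,\beta),\qquad \cI(b)-g(\alpha)=Z_+-Z_-.
\end{equation}
The point mass $\tilde\nu$ at $\alpha$ has $\beta\equiv\alpha$. We first treat that case, and then estimate the effect of departing from it.

\subsection{A tangent in the first source}

Put $\ell=\frac12\ln(1+y^2S)$. Then $y^2f(S,\alpha)=\frac12\ln(1-\alpha+\alpha e^{2\ell})$ is convex in $\ell$. Let $S_*,\ell_*$ correspond to the point mass $\nu$ at $\alpha_1$, so that $e^{2\ell_*}=1/(1-t_*y^2)$ with $t_*=1-\alpha_1$. The tangent at $\ell_*$ gives, for every value $S\ge0$,
\begin{equation}\label{tangent}
f(S,\alpha)\ge T(S):=f(S_*,\alpha)+\varrho\,\frac{\ell-\ell_*}{y^2},
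\qquad
\varrho=\frac{\alpha}{1-y^2t_*(1-\alpha)}\le\frac\alpha{\alpha_1}.
\end{equation}

\begin{lemma}[Integral of the tangent]\label{tanint}
There is $\lambda$, independent of $a$, with $\int T(S)\ge\Lambda+\lambda(g(\alpha_1)-\cI(a))$.
\end{lemma}
\begin{proof}
From \eqref{phi} and \eqref{g} we have $\int f(S_*,\alpha)=\Lambda$ and $\int(\ell-\ell_*)/y^2=g(\alpha_1)-\cI(a)$.

Let $\nu$ have positive masses $\nu_j$ at $1-t_j$, with $t_1>\dots>t_n$. Then $e^{2\ell}=\sum_j\nu_j/(1-t_jy^2)$. The rational function $v\mapsto\sum_j\nu_j/(v-t_j)$ has one zero $t'_j$ in each interval $(t_{j+1},t_j)$. With $t_n'=0$ that gives $e^{2\ell}=\prod_j(1-t_j'y^2)/(1-t_jy^2)$, and so
\[
\frac{\ell}{y^2}=\frac12\int_E\frac{\mathrm dt}{1-ty^2},\qquad E=\bigcup_j\,[t_j',t_j]\subseteq[0,1].
\]
For $\ell_*$ the corresponding set is $[0,t_*]$.

Let $k(t)$ be the mean of $\varrho$ under the probability density proportional to $1/(1-ty^2)$. These densities have likelihood ratios increasing in $y$ as $t$ increases, and $\varrho$ is increasing, so $k$ is nondecreasing. Taking $\lambda=k(t_*)$ we obtain
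\[
\int(\varrho-\lambda)\frac{\ell-\ell_*}{y^2}
=\frac12\int_0^1\bigl(1_E-1_{[0,t_*]}\bigr)(t)\,\bigl(k(t)-k(t_*)\bigr)\int_0^1\frac{\mathrm dy}{1-ty^2}\dd t\ \ge\ 0.\qedhere
\]
\end{proof}

By \eqref{vars} it remains to find $\mu$, independent of $a$ and $b$, such that
\begin{equation}\label{goal}
\int\bigl(f(S,\beta)-T(S)\bigr)\ge\mu\,(Z_+-Z_-).
\end{equation}

\subsection{What the floor says about the second source}

Choose $r'$ with $r<r'<1/\ln4$, and put $\varepsilon=(1-r/r')/2$. Let $y_1<y_2$ be the points at which $x$ equals $x_1=\alpha^r$ and $x_2=\alpha^{r'}$. We take $\alpha$ small enough that $y_1^2\ge\frac12$. Define
\[
w_*(s)=\frac12\int_0^{y_2}\frac{\mathrm dy}{x+y^2s}.
\]
The next lemma is where the number $\ln4$ enters. Its elementary proof is in \S\ref{app}.

\begin{lemma}[Comparison with $g$]\label{compare}
For all sufficiently small $\alpha$ there is $\kappa_0>0$ such that
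\[
(s-\alpha)\,w_*(s)\ge\kappa_0\bigl(g(s)-g(\alpha)\bigr)\qquad\text{for all }s\in[0,1].
\]
\end{lemma}

\begin{lemma}[Early losses are small]\label{early}
For all sufficiently small $\alpha$ we have $\beta(0)\ge\alpha$ and
\[
(1+\alpha/x_1)\int_0^{y_1}z_-\le(1-\varepsilon)Z_+.
\]
\end{lemma}
\begin{proof}
At fixed $y$, the quantity $z$ is an increasing convex function of $b$. It vanishes at $b_\alpha=\alpha/(x+y^2\alpha)$, where its slope is $(x+y^2\alpha)/2x$. So $b\ge b_0$ gives
\[
z\ge\frac{x+y^2\alpha}{2x}\,(b_0-b_\alpha)=\frac12\int_{[0,1]}\frac{s-\alpha}{x+y^2s}\,\nu_0(\mathrm ds).
\]
By Lem.~\ref{compare} and the assumption on $\nu_0$, it follows that $\int_0^{y_2}z\ge0$. Hence $\beta(0)\ge\alpha$ and $\int_0^{y_2}z_-\le Z_+$.

On $[0,y_2]$ we have $z_-=(1+o(1))(\alpha-\beta)_+/2x$, because $\alpha/x_2\to0$. The function $(\alpha-\beta)_+$ is nondecreasing, and therefore
\[
\int_0^{y_1}z_-\le(1+o(1))\,\frac{\int_0^{y_1}\mathrm dy/x}{\int_0^{y_2}\mathrm dy/x}\int_0^{y_2}z_-\le\Bigl(\frac r{r'}+o(1)\Bigr)Z_+.
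\]
Here we used $\int_0^{y_i}\mathrm dy/x=\frac12\ln(1/x_i)+O(1)$. Since $r/r'=1-2\varepsilon$, the lemma follows.
\end{proof}

\begin{lemma}[Two consequences of monotonicity]\label{mono}
There is an absolute constant $C$ such that, for all sufficiently small $\alpha$,
\[
Z_+\le CL\int xz_+,\qquad \alpha\int_{y_1}^1\bigl(\ln(\alpha/\beta)\bigr)_+\le CLx_1Z_-.
\]
\end{lemma}
\begin{proof}
Put $\Delta=(\beta(\frac12)-\alpha)_+$. On $[0,\frac12]$ we have $x\ge\frac34$ and $z_+\ge\Delta/2$. So both $\Delta$ and $\int_0^{1/2}z_+$ are $O(\int xz_+)$. On $[\frac12,1)$ we have $z_+\le\Delta/(2(x+y^2\alpha))$, whose integral is $O(L\Delta)$. That proves the first bound.

On $[y_1,1)$ we have $(\alpha-\beta)_+\le4x_1z_-$, and the measures $\mathrm dy$ and $\mathrm dx$ agree within a factor $2$. For the second bound it thus suffices to show that
\begin{equation}\label{logs}
\int_0^{x_1}\bigl(\ln(\alpha/\beta)\bigr)_+\dd x\le O(L)\int_0^{x_1}(1-\beta/\alpha)_+\dd x.
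\end{equation}
Where $\beta\ge\alpha/2$, the left integrand is at most twice the right one. The set where $\beta<\alpha/2$, if nonempty, is an interval $0<x<\bar x$, and $\beta=\alpha/2$ at $\bar x$ because $\beta\ge\alpha$ at $y=0$. Monotonicity of $\beta/x$ gives $\beta\ge\alpha x/(2\bar x)$ on that interval. With $x_0=\min(\bar x,x_1)$, its contribution to the left of \eqref{logs} is therefore at most
\[
x_0\bigl(1+\ln(2\bar x/x_0)\bigr)\le x_0\bigl(2+\ln(1/x_1)\bigr)=O(Lx_0).
\]
Its contribution to the integral on the right is at least $x_0/2$.
\end{proof}

\subsection{Adding up the gains and losses}

There is $y_c\in[0,1]$ with $\beta\ge\alpha$ before $y_c$ and $\beta<\alpha$ after it. Let $A$ be the value of the nonincreasing function $xS$ at $y_c$, or its limit if $y_c=1$. We bound the integrand of \eqref{goal} in three regions.

\smallskip\noindent\underline{Where $\beta\ge\alpha$.} Because $xS\le1$, we have $S/(1+y^2St)\ge xS/(x+y^2t)$. Integrating over $t\in[\alpha,\beta]$ and using \eqref{tangent} gives
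\[
f(S,\beta)-T(S)\ \ge\ xS\,z_+\ \ge\ \bigl((1-\varepsilon)A+\varepsilon\vartheta x\bigr)z_+.
\]

\noindent\underline{Where $\beta<\alpha$ and $y\le y_1$.} Here $xS\le A$ and $\alpha-\beta\le2(x+\alpha)z_-$, so that
\[
f(S,\beta)-T(S)\ \ge\ -\tfrac12S(\alpha-\beta)\ \ge\ -A(1+\alpha/x_1)z_-.
\]

\noindent\underline{Where $\beta<\alpha$ and $y>y_1$.} We have $f(S,\beta)=f(S\beta/\alpha,\alpha)\ge T(S\beta/\alpha)$. Replacing $S$ by $S\beta/\alpha$ lowers $\ell$ by at most $\frac12\ln(\alpha/\beta)$. Since $y^2\ge\frac12$, the bound on $\varrho$ in \eqref{tangent} gives
\[
f(S,\beta)-T(S)\ \ge\ -\frac{\alpha}{\alpha_1}\ln\frac\alpha\beta.
\]

Now integrate. The terms containing $A$ have a nonnegative sum, by Lem.~\ref{early}. Then Lem.~\ref{mono} leaves
\[
\int\bigl(f(S,\beta)-T(S)\bigr)\ \ge\ \frac{\varepsilon\vartheta}{CL}\,Z_+-\frac{CL\alpha^r}{\alpha_1}\,Z_-.
\]
If $c_r\le\varepsilon/C^2$, then by \eqref{small} the second coefficient is at most the first. So \eqref{goal} holds with $\mu=\varepsilon\vartheta/(CL)$, and Prop.~\ref{scalar} is proved. \qed

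\section{Proof of the main theorem}

\subsection{From arbitrary states to sources}

Given $XB$, take an independent uniform bit $U$, replace $X$ by $X+U$, and add $U$ to the side information. Doing that independently for both pairs changes none of the three conditional entropies in \eqref{conj}. The new bits are uniform, and flipping $U$ exchanges their two conditional states. Conjugation by that flip is a grading, so after normalising the trace the conditional states have the form $\sigma\pm\delta$ of \S\ref{sources}.

Duality preserves each $d(H_i)$, and by \eqref{dual} it exchanges the two cases of \eqref{conj}. We may therefore assume that $d(H_2)=\ln2-H_2$, symmetrising again if necessary. We take $c\le1$, so that $d(H_2)\le H_1$ and the second case of \eqref{conj} applies.

If $d(H_2)=0$, both sides of \eqref{conj} are $\ln2$. Otherwise $d(H_1)>0$ as well. Mixing the conditional states with a little of the identity makes them invertible, and all the quantities involved are continuous. At the cost of halving $c$, we may thus assume that we have two sources $W,V$, with
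\[
I(W)=\ln2-H_1,\qquad I(V)=d(H_2)>0.
\]

\subsection{Taking expectations}

Define $\alpha,\alpha_1,\vartheta\in(0,1)$ by
\[
g(\alpha)=I(V),\qquad g(\alpha_1)=I(W),\qquad g(\vartheta)=H_1,
\]
and choose exponents $1/\kappa<r_0<r<1/\ln4$. Write $d=d(H_1)$. Concavity of $g$ gives $\alpha\le I(V)/\ln2\le cd^\kappa/\ln2$.

The larger of $\alpha_1,\vartheta$ is at least $g^{-1}(\frac12\ln2)$, and the smaller is $g^{-1}(d)$. Since $g(s)=O(s\ln(e/s))$, the product $\alpha_1\vartheta$ is at least a constant times $d/\ln(e/d)$. Because $\kappa r_0>1$ we have, with constants depending only on $\kappa$,
\[
\alpha^r\ln^2(1/\alpha)=O(\alpha^{r_0})=O(c^{r_0}d^{\kappa r_0})=O(c^{r_0}\alpha_1\vartheta).
\]
So \eqref{small} holds if $c$ is small enough.

Take $b_0=a_V$, which is permitted by Lem.~\ref{floor}. By item 3 of Thm.~\ref{reduce}, Prop.~\ref{scalar} applies to every outcome $(a_n,b_n)$, always with the same $\lambda,\mu$. Take expectations and let $n\to\infty$. The terms in $\lambda$ and $\mu$ vanish by item 1, and item 2 gives
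\[
J(W,V)\ \le\ I(V)-\Lambda\ =\ I(W)+I(V)-M\bigl(I(W),I(V)\bigr),
\]
where the last step is \eqref{Mg}. Since $H(X_1{+}X_2|B_1B_2)=\ln2-J(W,V)$, this is the second case of \eqref{conj}. That proves Thm.~\ref{main}. \qed

\section{Related work}\label{related}

The closest earlier work is that of Hirche and Reeb \cite{HR}. Besides posing \eqref{conj} and identifying the channels that attain it, they proved a dimension-free lower bound from the Fawzi--Renner refinement of strong subadditivity, and applied it to polar codes. That bound is not tight. The symmetry \eqref{dual} is theirs too, building on Renes's channel duality \cite{Renes}. Hirche, Guan and Tomamichel \cite{HGT} extended the conjecture to R\'enyi entropies and found an exact formula at order $2$. We know of no published proof of \eqref{conj}, for unrestricted quantum side information, at any pair of entropies strictly between $0$ and $\ln2$.

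Maximising $J$ is a quantum version of the double-sided information bottleneck. The classical problem is studied by Dikshtein, Ordentlich and Shamai \cite{DOS} and by Pichler \cite{Pichler}. For bosonic systems, De Palma and Trevisan \cite{DT} proved a sharp entropy power inequality with quantum conditioning.

Rotating two copies of an input is an established route to Gaussian optimality: see Lieb \cite{Lieb} and, for information inequalities, Geng and Nair \cite{GN}. Following a random sequence of worse and better children is modelled on Ar\i kan's polarisation martingale \cite{Arikan}. What we add to those ideas is Lem.~\ref{split}, which rotates two non-Gaussian sources simultaneously.

The fermionic central limit theorem is due to Hudson \cite{Hudson}. Wolf, Giedke and Cirac \cite{WGC} used central limits to prove extremality of Gaussian states, and Greplov\'a and Giedke \cite{GG} did so for fermions. The exterior-algebra description of Gaussian states in Lem.~\ref{gauss} is standard \cite{Bravyi}. The values $a_W(y)$ are instances of Petz's monotone metrics \cite{Petz}, and the weights in Lem.~\ref{ceiling} come from the construction of Nussbaum and Szko{\l}a \cite{NS}.

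\section{Conclusions and prospects}\label{concl}

When one source is sufficiently close to useless, pure-state channels minimise the entropy of the sum. When one is sufficiently close to perfect, binary symmetric channels do, and the classical Mrs.\ Gerber's Lemma survives quantum side information unchanged.

Theorem~\ref{reduce} holds at all entropies, but its three conclusions alone cannot prove all of \eqref{conj}. For example, let both sources be erasure channels with information $\frac12$ bit, whose profile is the constant $\frac12$. Those conclusions would allow $a_n=b_n$ to be that constant with probability $\frac12$, and otherwise the profile of the point mass at $\frac12$. Then $\EE\,\cJ$ would be about $0.2896$ bits, against the conjectured maximum of about $0.2865$. Completing the proof along these lines would need more information, such as a bound on the variance of the splitting martingale or on the slack in Lem.~\ref{split}.

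\appendix
\section{Proof of Lem.~\ref{compare} \quad{\rm[\S\ref{scalarsec}]}}\label{app}

Put $t=1-s$. From \eqref{g}, the derivative of $g$ is
\[
w(s)=\frac12\int_0^1\frac{\mathrm dy}{1-ty^2}=\frac12\sum_{k\ge0}\frac{t^k}{2k+1}.
\]
Evaluating the integrals for $w$ and $w_*$ in terms of $\artanh$ gives, uniformly in $s$,
\begin{equation}\label{wasym}
w(s)=\tfrac14\ln\frac1s+O(1),\qquad w_*(s)=\tfrac14\ln\frac1{s+x_2}+O(1).
\end{equation}
We take $\kappa_0=w_*(\alpha)/w(\alpha)=r'+o(1)$, and divide the range of $s$ at $s_1=x_2/(12w(\alpha))$. For small $\alpha$ we have $\alpha<s_1<x_2$.

\medskip\noindent\underline{For $s\le s_1$.} The series for $w$ gives
\[
-s\,w'(s)=\frac12\sum_{k\ge0}\frac{t^k}{(2k+1)(2k+3)}\ge\frac16.
\]
So by Taylor's theorem
\[
g(s)-g(\alpha)\le w(\alpha)(s-\alpha)-\frac{(s-\alpha)^2}{12s_1}=w(\alpha)\Bigl(s-\alpha-\frac{(s-\alpha)^2}{x_2}\Bigr).
\]
On the other hand, for $x\ge x_2$ we have
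\[
\frac{s-\alpha}{x+y^2s}=\frac1{x+y^2\alpha}\Bigl(s-\alpha-\frac{y^2(s-\alpha)^2}{x+y^2s}\Bigr)\ge\frac1{x+y^2\alpha}\Bigl(s-\alpha-\frac{(s-\alpha)^2}{x_2}\Bigr).
\]
Integrating over $[0,y_2]$ and comparing the two displays gives the claim.

\medskip\noindent\underline{For $s\ge s_1$.} By \eqref{phi} we have $g(s)=\sum_{k\ge1}(1-t^k)/(2k(2k-1))$. Therefore
\begin{align*}
\frac{g(s)}s&=\sum_{j\ge0}t^j\sum_{k>j}\frac1{2k(2k-1)}=\int_0^1\frac{\mathrm dy}{(1+y)(1-ty^2)}\\
&\le\int_0^1\frac{\mathrm dy}{1+y}\int_0^1\frac{\mathrm dy}{1-ty^2}=w(s)\ln4,
\end{align*}
by Chebyshev's integral inequality for oppositely monotone functions.

The ratio $w_*(s)/w(s)$ is the probability of $[0,y_2]$ under the density proportional to $1/(1-ty^2)$. By the likelihood-ratio ordering used in Lem.~\ref{tanint}, it is nondecreasing in $s$. By \eqref{wasym} its value at $s_1$ is $(r'L+O(1))/(r'L+O(\ln L))=1-o(1)$. Since $r'<1/\ln4$, for small $\alpha$ and all $s\ge s_1$ we conclude that
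\[
w_*(s)\ \ge\ \frac{1-o(1)}{\ln4}\cdot\frac{g(s)}s\ \ge\ \kappa_0\,\frac{g(s)}s\ \ge\ \kappa_0\,\frac{g(s)-g(\alpha)}{s-\alpha},
\]
the last step by concavity of $g$. \qed

\end{document}
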